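\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem*{define}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{Chains in poset-avoiding families and the Axenovich--Winter conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study families of sets by contracting intervals, as Klazar and Marcus do for 0-1 matrices.
We show that a family of subsets of an $N$-element set with no induced copy of a fixed poset $P$ has at most $N^{O(N/\log\log N)}$ chains.
From this we deduce that the poset Ramsey number of $P$ versus the $n$-dimensional Boolean lattice satisfies $R(P,Q_n)=n+O(n/\log\log n)$.
This proves the conjecture of Axenovich and Winter that $R(P,Q_n)=n+o(n)$ for every fixed $P$.
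The same proof gives $R(Q_m,Q_n)=n+o(n)$ whenever $m=o(\log\log n)$.
\end{abstract}

\section{Introduction}\label{intro}

Axenovich and Winter conjectured (see \cite{axen_wint,wint_I,wint_thesis}) that $R(P,Q_n)=n+o(n)$ for every fixed poset $P$. Here $Q_n$ is the lattice of all subsets of $[n]=\{1,2,\dots,n\}$, and $R(P,Q_n)$ is the least $N$ such that every coloring of the elements of $Q_N$ with blue and red produces a blue induced copy of $P$ or a red induced copy of $Q_n$.
In other words, after a family with no induced copy of $P$ is deleted from a Boolean lattice, a Boolean lattice of almost the same dimension should remain.
In this paper we prove the conjecture, in the form
$$
R(P,Q_n)=n+O\Big(\frac{n}{\log\log n}\Big).
$$

These Ramsey numbers were introduced by Axenovich and Walzer \cite{axen_walz}, who showed that $R(Q_m,Q_n)\le mn+m+n$. Thus $R(P,Q_n)$ is linear in $n$, and the question is about the leading coefficient.
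Lu and Thompson \cite{lu_thom} obtained $R(Q_2,Q_n)\le\frac53n+2$ and $R(Q_3,Q_n)\le\frac{37}{16}n+O(1)$.
The estimate $n+O(n/\log n)$ was proved for $Q_2$ by Gr\'osz, Methuku and Tompkins \cite{gros_meth_tomp}, for complete multipartite posets and subdivided diamonds by Winter \cite{wint_I}, and for the N-shaped poset by Axenovich and Winter \cite{axen_wint_II}.
In the other direction, $R(P,Q_n)\ge n+\Omega(n/\log n)$ as soon as $P$ has two incomparable elements with a common upper or lower bound \cite{axen_wint}.
To our knowledge the conjecture was open already for $Q_3$, where $\frac{37}{16}$ was the best coefficient, and for large fixed $m$ the best coefficient for $Q_m$ was $(1-o(1))m$; see \cite{lu_thom,axen_wint_diag}.
In Section~\ref{ramsey} we reduce the coefficient to $1$ for every poset. The reduction rests on an enumerative statement in the spirit of the Stanley--Wilf conjecture: while $Q_N$ has more than $N!$ chains, a subfamily with no induced copy of $P$ has only $N^{o(N)}$.

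A chain of sets can be regarded as a 0-1 matrix which records, for each point, the moment when it enters the chain.
This suggests contracting intervals, as in the method of Klazar and Marcus \cite{klaz_marc}, which grew out of the work of Klazar \cite{klazar00} and of Marcus and Tardos \cite{marc_tard}.
There one contracts intervals, estimates how much the contraction has lost, and solves the resulting recurrence. The loss is controlled by a second induction, in which one dimension of the forbidden pattern is removed and later restored.
Methuku and P\'alv\"olgyi \cite{meth_palv} used the $d$-dimensional theorem of \cite{klaz_marc} to bound the {\em size} of a family with no induced copy of $P$.
To count its chains we use a contraction and a recurrence rather than the theorem.
In Section~\ref{chains} we contract intervals of cardinalities, and we control the loss by a container argument and an induction on the layers of $P$, which loosely resembles the induction on dimension.

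\section{From chains to Ramsey numbers}\label{ramsey}

All posets are finite and nonempty, and all logarithms are to base $2$.

\begin{define}
A family of sets $\F$ {\em contains} a poset $P$ if there are sets $X_v\in\F$, $v\in P$, such that $X_u\subseteq X_v$ holds exactly when $u\le v$. If there are no such sets, $\F$ {\em avoids} $P$.
A {\em chain} of $\F$ is a nonempty subfamily that is totally ordered by inclusion.
\end{define}

The {\em height} of an element $v\in P$ is the largest number of elements in a chain of $P$ with maximum $v$, and the height of $P$ is the largest height of an element.
The following bound is proved in Section~\ref{chains}.

\begin{thm}\label{thm:chains}
There is an absolute constant $N_0$ with the following property. If $N\ge N_0$ and $P$ is a poset of height $h$ with at most $\log N$ elements, then every family of subsets of $[N]$ that avoids $P$ has at most
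$$
N^{101hN/\log\log N}
$$
chains.
\end{thm}

The connection with colorings is the chain lemma of Axenovich and Winter \cite{axen_wint}, whose idea goes back to \cite{gros_meth_tomp}. We include its short proof.

\begin{lemma}\label{lem:chain}
If the subsets of $[n+k]$ are colored blue and red and the red sets avoid $Q_n$, then there are at least $k!$ blue chains.
\end{lemma}
\begin{proof}
Take any ordering $y_1,\dots,y_k$ of $Y=[n+k]\setminus[n]$ and put $Y_j=\{y_1,\dots,y_j\}$ for $0\le j\le k$.
For $A\subseteq[n]$, let $\psi(A)$ be the largest $i\in\{0,\dots,k+1\}$ for which there are sets $A_0\subseteq\dots\subseteq A_{i-1}\subseteq A$ with $A_j\cup Y_j$ blue for all $j<i$.
Clearly $A\subseteq B$ implies $\psi(A)\le\psi(B)$.

Suppose that $\psi([n])\le k$. By the maximality of $\psi(A)$, each set $A\cup Y_{\psi(A)}$ is red, and these sets form a copy of $Q_n$, which is impossible.
So $\psi([n])=k+1$, and there is a blue chain whose members meet $Y$ in $Y_0,Y_1,\dots,Y_k$. This chain determines the ordering.
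\end{proof}

Comparing the two counts proves the conjecture. We may even let $P$ grow slowly with $n$.

\begin{thm}\label{thm:ramsey}
Let $P$ be a fixed poset of height $h$ or, more generally, a poset depending on $n$ with at most $\log n$ elements and height $h=o(\log\log n)$. Then, for all sufficiently large $n$,
$$
n\le R(P,Q_n)\le n+\frac{102hn}{\log\log n}.
$$
\end{thm}
\begin{proof}
The lower bound comes from coloring every set red.
For the upper bound, let $k=\lfloor102hn/\log\log n\rfloor$ and $N=n+k$. Then $N=(1+o(1))n$ and $\log k=(1+o(1))\log n$.
Suppose that in some coloring of $Q_N$ the blue sets avoid $P$ and the red sets avoid $Q_n$.
By Lemma~\ref{lem:chain} and Theorem~\ref{thm:chains},
$$
(102-o(1))\frac{hn\log n}{\log\log n}\le\log k!\le\frac{101hN\log N}{\log\log N}=(101+o(1))\frac{hn\log n}{\log\log n},
$$
which is false for large $n$.
\end{proof}

The lattice $Q_m$ has $2^m$ elements and height $m+1$, so we obtain the following.

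\begin{cor}\label{cor:cubes}
If $m=o(\log\log n)$, and in particular if $m$ is fixed, then $R(Q_m,Q_n)=n+o(n)$.
\end{cor}

The argument also covers several colors. Let $P_1,\dots,P_q$ be fixed posets and let $\F_i$ be a family of subsets of $[N]$ that avoids $P_i$.
A chain of $\F_1\cup\dots\cup\F_q$ is determined by its intersections with the $\F_i$, so the union has $N^{O(N/\log\log N)}$ chains.
By Lemma~\ref{lem:chain}, the sets outside the union contain a Boolean lattice of dimension $N-O(N/\log\log N)$.

\section{A bound on the number of chains}\label{chains}

We now prove Theorem~\ref{thm:chains}. Throughout this section $P$ is a poset with $p\le\log N$ elements and height $h$, and $\F$ is a family of subsets of $[N]$ that avoids $P$. We set
$$
L=\log N,\qquad K=L^2,\qquad J=\lfloor\tfrac14\log L\rfloor,\qquad \rho_a=2^{2^a},
$$
and we refer to the integers $J,J+1,\dots,2J$ as {\em levels}.
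Note that $4^J\le\sqrt L$ and $\rho_J\ge2^{L^{1/4}/2}$. We take $N$ so large that $J\ge4$ and $\rho_J\ge L^5$.

We fix a nonempty set $S\subseteq\{0,1,\dots,N\}$ and consider only the chains of $\F$ of the form $(Z_t:\ t\in S)$ with $|Z_t|=t$.

\begin{define}
Let $s$ be a power of $2$. An $s$-{\em interval} is a set $\{is,is+1,\dots,(i+1)s-1\}$ with $i\ge0$ an integer.
Let $S_s$ consist of the numbers $\min(S\cap I)$ and $\max(S\cap I)$, where $I$ runs through the $s$-intervals that meet $S$.
The $s$-{\em contraction} of a chain $(Z_t:\ t\in S)$ is its subchain $(Z_t:\ t\in S_s)$.
We write $f(s)$ for the number of distinct $s$-contractions.
\end{define}

Two simple facts will be needed.
\begin{enumerate}
\item If $s\le s'$, then $S_{s'}\subseteq S_s$. Moreover, $f(1)$ is the number of chains under consideration, and $f(s)\le4^N$ for $s>N$, because then $|S_s|\le2$.
\item Suppose that the points $y$ of a finite set $W$ have nonnegative integer {\em costs} $c(y)$ with $\sum_{y\in W}2^{-c(y)}\le s$. Then there is a prefix-free binary code for the subsets of $W$ in which $D\subseteq W$ has length $2s+\sum_{y\in D}c(y)$. This follows from Kraft's inequality, since
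$$
\sum_{D\subseteq W}\prod_{y\in D}2^{-c(y)}=\prod_{y\in W}(1+2^{-c(y)})\le e^s\le2^{2s}.
$$
\end{enumerate}

For an arbitrary family it takes about $\log\rho$ bits per point to recover the $s$-contraction from the $s\rho$-contraction.
We will show that in $\F$ this cost drops by a factor of order $J/h$ for at least one of the ratios $\rho_J,\dots,\rho_{2J}$.
The saving comes from an induction on the layers of $P$, which we describe first.
From now until the end of the proof of Lemma~\ref{lem:ineq}, $s\le N$ is a fixed power of $2$.
The next two definitions refer to a family $\G$ of subsets of $[N]$.

\begin{define}
Let $U\subseteq W\subseteq[N]$ and $0\le r\le h$. An $r$-{\em frame} in $(U,W)$ consists of points $y_v\in U$ and sets $X_v\subseteq W$ with $y_v\in X_v$, one for each $v\in P$, such that
\begin{itemize}
\item if $v$ has height at most $r$, then $X_v\in\G$ and $X_u\subseteq X_v$ for all $u<v$;
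\item if $v$ has height greater than $r$, then $X_v=\{y_v\}$.
\end{itemize}
Neither the points nor the sets have to be distinct.
\end{define}

A {\em view} $V$ consists of an element $v\in P$ and sets $X_u\subseteq[N]$, one for each $u\in P$ with $u\not\ge v$.
It {\em lies in} $W$ if all its sets are subsets of $W$, and its {\em weight} is
$$
\|V\|=s+\sum_{u\not\ge v}|X_u|.
$$
Every frame determines a view $V_v$ for each $v\in P$.

\begin{define}
The pair $(U,W)$ is $r$-{\em predictable} if we can assign a set $E(V)$ with $|E(V)|\le K\|V\|$ to each view $V$ lying in $W$, so that every $r$-frame in $(U,W)$ satisfies $y_v\in E(V_v)$ for at least one $v\in P$.
\end{define}

The two extreme values of $r$ are easy to understand. The case $r=0$ is a finite free set statement of the kind that goes back to Kuratowski \cite{kuratowski}.

\begin{lemma}\label{lem:ends}
If $\G$ avoids $P$, then every pair $(U,W)$ is $h$-predictable.
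If $(U,W)$ is $0$-predictable, then $|U|\le p^2Ks$.
\end{lemma}
\begin{proof}
For the first statement, let $E(V)$ be the union of the sets of $V$.
Suppose that an $h$-frame has $y_v\notin E(V_v)$ for all $v$.
Then $v\le u$ implies $X_v\subseteq X_u$, while $v\not\le u$ implies $y_v\in X_v\setminus X_u$. So $\G$ contains $P$.

For the second statement, assume that $U\ne\emptyset$ and form a $0$-frame by choosing the points $y_v\in U$ uniformly and independently.
The view $V_v$ is independent of $y_v$ and has weight at most $s+p-1\le ps$.
Hence $y_v\in E(V_v)$ with probability at most $pKs/|U|$. One of these $p$ events always occurs, so $p^2Ks/|U|\ge1$.
\end{proof}

The next lemma removes one layer. It is essential that the function $\Gamma$ does not depend on $W$.

\begin{lemma}\label{lem:layer}
Let $(U,W')$ be $r$-predictable, where $r\ge1$, and let $\rho\ge1$.
Then we can assign a set $\Gamma(V)$ with $|\Gamma(V)|\le pKs\rho$ to each view $V$ lying in $W'$, so that the following holds.
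If $W\in\G$, $W\subseteq W'$, $|W|\le s\rho$, and $C$ is a set such that
$$
|(\Gamma(V)\cap W)\setminus C|\le K\|V\|\quad\mbox{for every view $V$ lying in $W$,}
$$
then $((U\cap W)\setminus C,\,W)$ is $(r-1)$-predictable.
\end{lemma}
\begin{proof}
Let $E$ witness that $(U,W')$ is $r$-predictable.
For each $A\subseteq W'$ fix a set $A^*\in\G$ with $A\subseteq A^*\subseteq W'$ and $|A^*|\le s\rho$; if there is no such set, put $A^*=A$.
Given a view $V$ lying in $W'$, form the view $V^*$ by the replacements
\begin{equation}\label{eq:complete}
X_u\ \longmapsto\ \Big(\bigcup_{w\le u}X_w\Big)^{*}\qquad\mbox{for $u$ of height $r$.}
\end{equation}
All the sets needed here belong to $V$, because $u\not\ge v$ and $w\le u$ imply $w\not\ge v$.
Put $\Gamma(V)=E(V^*)$ if every set of $V^*$ has at most $s\rho$ points, and $\Gamma(V)=\emptyset$ otherwise.
In the first case $\|V^*\|\le s+(p-1)s\rho$, so always $|\Gamma(V)|\le pKs\rho$.

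Now let $W$ and $C$ be as in the statement, and apply (\ref{eq:complete}) to an $(r-1)$-frame in $((U\cap W)\setminus C,W)$.
Each union $A$ in (\ref{eq:complete}) is a subset of $W$, so $W$ is a candidate for $A^*$. Therefore $A^*\in\G$ and $|A^*|\le s\rho$.
The result is an $r$-frame in $(U,W')$ whose sets have at most $s\rho$ points and whose views are the $V_v^*$.
So some $v$ satisfies $y_v\in E(V_v^*)=\Gamma(V_v)$.
Since also $y_v\in W\setminus C$, the assignment $V\mapsto(\Gamma(V)\cap W)\setminus C$ witnesses $(r-1)$-predictability.
\end{proof}

We apply this lemma while sweeping along a given $s$-contraction $(Z_t:\ t\in S_s)$.
The sets $C$ will be grown greedily and described by short lists, as in the container argument of Kleitman and Winston \cite{klei_wins}.

A {\em time} is an element of $S_s$ other than the largest one. There are at most $\min(N,3N/s)$ times.
For a time $t$ and a level $a$, let $I_a$ be the $s\rho_a$-interval containing $t$, and put
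$$
\G=\{X\setminus Z_t:\ X\in\F,\ X\supseteq Z_t\},\qquad W_a=Z_{\max(S\cap I_a)}\setminus Z_t.
$$
We suppress $t$ in this notation, and predictability at time $t$ refers to this family $\G$. It avoids $P$, and we have
$$
W_a\in\G,\qquad|W_a|<s\rho_a,\qquad W_J\subseteq W_{J+1}\subseteq\dots\subseteq W_{2J}.
$$

During the sweep we maintain a set $C_{a,b}$ for each pair of levels $a<b$.
A {\em ladder} is a set $\sigma$ of at most $h$ such pairs $(a,b)$ which, as open intervals of the real line, are pairwise disjoint.
A ladder is determined by its set of left ends and its set of right ends, so there are at most $4^J$ ladders.
Let $\mu(\sigma)$ be the least left end in $\sigma$, with $\mu(\emptyset)=2J$, and let
$$
U_\sigma=W_{\mu(\sigma)}\setminus\bigcup_{(a,b)\in\sigma}C_{a,b}.
$$
The purpose of the sweep is to arrange, at each time and for each ladder $\sigma$, that
\begin{equation}\label{eq:inv}
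(U_\sigma,W_{\mu(\sigma)})\ \mbox{ is $(h-|\sigma|)$-predictable.}
\end{equation}

We visit the times in increasing order.
At time $t$ we first set $C_{a,b}=\emptyset$ for all pairs with $t=\min(S\cap I_a)$; the other sets keep their values.
We then {\em treat} the pairs $(a,b)$ in order of decreasing $b$, as follows.
Call a ladder $\sigma$ {\em eligible} for $(a,b)$ if $|\sigma|<h$ and $\mu(\sigma)\ge b$.
For such a ladder, let $\Gamma_{\sigma,a}$ be the function that Lemma~\ref{lem:layer} provides for the pair in (\ref{eq:inv}), with $r=h-|\sigma|$ and $\rho=\rho_a$.
As long as there are an eligible $\sigma$ and a view $V$ lying in $W_a$ with
\begin{equation}\label{eq:greedy}
|(\Gamma_{\sigma,a}(V)\cap W_a)\setminus C_{a,b}|>K\|V\|,
\end{equation}
we add $\Gamma_{\sigma,a}(V)$ to $C_{a,b}$ and record $(a,\sigma,V)$ as a {\em note} for the pair $(a,b)$.
This stops, because each note adds new points of $W_a$.

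The procedure makes sense because (\ref{eq:inv}) holds as soon as all pairs of $\sigma$ have been treated at the current time.
For $\sigma=\emptyset$ this is Lemma~\ref{lem:ends}.
When we reach $(a,b)$, the pairs of every eligible $\sigma$ have right ends greater than $b$, so they have been treated and $\Gamma_{\sigma,a}$ is defined.
When we finish with $(a,b)$, Lemma~\ref{lem:layer} with $W=W_a$ and $C=C_{a,b}$ gives (\ref{eq:inv}) for $\sigma\cup\{(a,b)\}$.
Every nonempty ladder arises in this way, with $(a,b)$ its lowest pair.

Whenever there is a choice of a function or of a note, we take the first one in an order fixed in advance.
Thus $\Gamma_{\sigma,a}$ depends only on $\G$, $U_\sigma$, $W_{\mu(\sigma)}$, $|\sigma|$ and $a$.

\begin{lemma}\label{lem:notes}
For every pair $(a,b)$ we always have $|C_{a,b}|\le ps\rho_a^2$. The views in all the notes for $(a,b)$ have total weight at most $N/K$.
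\end{lemma}
\begin{proof}
Consider the times in one $s\rho_a$-interval $I$, and let $A=Z_{\max(S\cap I)}\setminus Z_{\min(S\cap I)}$.
At the first of these times $C_{a,b}$ is emptied, and during them it only grows.
Since $W_a\subseteq A$, inequality (\ref{eq:greedy}) shows that a note with view $V$ adds more than $K\|V\|$ new points of $A$.
So the views recorded during $I$ have total weight at most $|A|/K$.
The sets $A$ for different intervals $I$ are disjoint, which gives the second statement.
Furthermore, $\|V\|\ge s$ and $|A|<s\rho_a$, so there are at most $\rho_a/K$ notes during $I$. Each adds at most $pKs\rho_a$ points, which gives the first statement.
\end{proof}

Once all pairs have been treated at a given time, we define for each level $b$
$$
C_{b,b}=W_b\quad\mbox{ and }\quad B_b=\bigcup\{U_\sigma:\ |\sigma|=h,\ \mu(\sigma)\ge b\}.
$$
For $y\in W_b$ we put $\alpha_b(y)=J$ if $y\in B_b$. Otherwise $\alpha_b(y)$ is the least level $a\le b$ with $y\in C_{a,b}$.
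We give $y$ the cost
$$
c_b(y)=4\cdot2^{\alpha_b(y)}.
$$
The next lemma says that these costs can be used for coding, and that for most $b$ they are far below the trivial cost $\log\rho_b=2^b$.

\begin{lemma}\label{lem:cost}
At every time the following hold.
\begin{enumerate}
\item[(i)] For every level $b$ we have $\sum_{y\in W_b}2^{-c_b(y)}\le s$.
\item[(ii)] For every level $\ell$ and every $y\in W_\ell$ we have $\sum_{b=\ell}^{2J}2^{-b}c_b(y)\le16h+8$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eq:inv}) and Lemma~\ref{lem:ends}, $|B_b|\le4^Jp^2Ks\le L^5s$.
Together with Lemma~\ref{lem:notes} and $|W_b|<s\rho_b$, this shows that at most $ps\rho_a^2+L^5s\le s\rho_a^3$ points have $\alpha_b(y)=a$.
Each of them has $2^{-c_b(y)}=\rho_a^{-4}$. Since $\sum_a\rho_a^{-1}\le1$, we get (i).

For (ii) we estimate $\sum_{b\ge\ell}2^{\alpha_b(y)-b}$.
The terms with $\alpha_b(y)\le\ell$ contribute at most $2$.
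For $i\ge1$, let $M_i$ be the set of levels $b\ge\ell$ with $\alpha_b(y)=b-i+1>\ell$.
If $b\in M_i$, then $y\notin B_b$, the number $b-i$ is a level, and $y\notin C_{b-i,b}$.

We claim that $|M_i|\le hi$.
Otherwise $M_i$ has elements $b_0<b_1<\dots<b_h$ that are congruent modulo $i$.
Then $\sigma=\{(b_j-i,b_j):\ j\in[h]\}$ is a ladder with $h$ pairs and $\mu(\sigma)\ge b_0$.
We have $y\in W_\ell\subseteq W_{\mu(\sigma)}$, and hence $y\in U_\sigma\subseteq B_{b_0}$, contrary to $b_0\in M_i$. Therefore
$$
\sum_{b=\ell}^{2J}2^{\alpha_b(y)-b}\le2+\sum_{i\ge1}hi\,2^{1-i}=4h+2,
$$
and multiplying by $4$ gives (ii).
\end{proof}

We can now bound the number of ways to undo a contraction.

\begin{lemma}\label{lem:ineq}
Let $\gamma=25hN/(J+1)$. For every power of two $s\le N$,
$$
f(s)\le\sum_{b=J}^{2J}\rho_b^{\gamma}\cdot f(s\rho_b).
$$
\end{lemma}
\begin{proof}
Take an $s$-contraction and perform the sweep.
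For a time $t$, let $t^+$ be the next element of $S_s$ and let $D_t=Z_{t^+}\setminus Z_t$.
For each level $b$ we build a binary word $w_b$ by writing the following at each time $t$, in increasing order.
\begin{itemize}
\item First come the notes $(a,\sigma,V)$ recorded at time $t$ for the pairs with right end $b$.
A note is written as the bit $1$, then $a$, $\sigma$ and the element $v$ of $V$ in $\lceil\log(J4^Jp)\rceil$ bits, and then the sets of $V$.
These are subsets of $W_b$, and we code them by Fact~2 with all costs equal to $2^b$, which is allowed because $|W_b|<s\rho_b$.
The list, even when it is empty, ends with the bit $0$.
\item If $t^+\in I_b$, then $D_t\subseteq W_b$, and we code $D_t$ by Fact~2 with the costs $c_b$. This is allowed by Lemma~\ref{lem:cost}(i).
\end{itemize}

We claim that the $s$-contraction can be recovered from $w_b$ and the $s\rho_b$-contraction, where $\F$, $S$, $s$ and $b$ are regarded as known.
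The set $Z_{\min S}$ belongs to the $s\rho_b$-contraction.
Suppose that we have reached time $t$, knowing $Z_t$ and the current sets $C_{a',b'}$ for all pairs with $a'\ge b$ or $b'=b$.
We then know $\G$. We also know $W_{a'}$ for each $a'\ge b$, because $\max(S\cap I_{a'})\in S_{s\rho_{a'}}\subseteq S_{s\rho_b}$.
Which sets are emptied at time $t$ depends only on $S$.
The treatment of a pair $(a',b')$ with $a'\ge b$ involves only $\G$, the sets $W_{a'},\dots,W_{2J}$, and sets $C$ whose first index is at least $a'$, so we can carry it out ourselves.
This gives $U_\sigma$ for all ladders with $\mu(\sigma)\ge b$, and with them the set $B_b$ and all the functions $\Gamma_{\sigma,a}$ used for the pairs $(a,b)$.
Reading the notes, we update the sets $C_{a,b}$ and obtain the costs $c_b$.
If $t^+\in I_b$, we now read $D_t$ and learn $Z_{t^+}$.
If not, $t^+$ is the least element of $S$ in its $s\rho_b$-interval, so $Z_{t^+}$ was known from the start.
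This proves the claim.
The reading also tells us where $w_b$ ends, so the words $w_b$ that go with a given $s\rho_b$-contraction form a prefix-free set.

It remains to estimate the length $|w_b|$.
Since $2^b\le L$ and $p\le L$, a note with view $V$ takes at most
$$
L+2ps+2^b\sum_{u\not\ge v}|X_u|\le3L\|V\|
$$
bits. By Lemma~\ref{lem:notes}, all notes in $w_b$ together take at most $3LJN/K\le N$ bits.
The closing zeros take at most $N$ bits, and the terms $2s$ in the codes of the sets $D_t$ add up to at most $6N$. Hence
$$
|w_b|\le8N+\sum_{t:\ t^+\in I_b}\ \sum_{y\in D_t}c_b(y),
$$
where $I_b$ and $c_b$ are taken at time $t$.
For a given time $t$, the levels $b$ with $t^+\in I_b$, if there are any, form an interval $\ell,\dots,2J$, and $D_t\subseteq W_\ell$.
The sets $D_t$ are disjoint, so Lemma~\ref{lem:cost}(ii) and $J\ge4$ give
$$
\sum_{b=J}^{2J}2^{-b}|w_b|\le8N\cdot2^{1-J}+(16h+8)N\le25hN.
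$$
Consequently each $s$-contraction has a level $b$ with $|w_b|\le\gamma2^b$.
A prefix-free set has at most $2^{\gamma2^b}=\rho_b^\gamma$ words of length at most $\gamma2^b$, and there are $f(s\rho_b)$ possible $s\rho_b$-contractions. Summing over $b$ proves the lemma.
\end{proof}

All that is left is to solve the recurrence.

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Put $g(s)=s^\gamma f(s)$. Lemma~\ref{lem:ineq} gives
$$
g(s)\le(J+1)\max_{J\le b\le2J}g(s\rho_b)\qquad\mbox{for $s\le N$.}
$$
Starting from $s=1$, we reach a value with $N<s\le N\rho_{2J}$ after at most $L+1$ applications of this inequality. By Fact~1,
$$
f(1)=g(1)\le(J+1)^{L+1}(N\rho_{2J})^\gamma\,4^N.
$$
There are fewer than $2^{N+1}$ choices of $S$. We also have $\log\rho_{2J}\le\sqrt L$ and $\gamma\le100hN/\log L$.
So for $N$ greater than an absolute constant, the number of chains of $\F$ is at most $2^x$, where
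$$
x=\frac{100hN}{\log L}\big(L+\sqrt L\,\big)+4N\le\frac{101hNL}{\log L}.
$$
This is the bound in the theorem.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:ramsey} determines the main term of $R(P,Q_n)$ for every fixed $P$, but it does not determine the second term.
For a poset that has two incomparable elements with a common upper or lower bound, \cite{axen_wint} and Theorem~\ref{thm:ramsey} give
$$
\Omega\Big(\frac n{\log n}\Big)\le R(P,Q_n)-n\le O\Big(\frac n{\log\log n}\Big).
$$
For the special posets treated in \cite{gros_meth_tomp,wint_I,axen_wint_II} the lower bound is the truth. Whether this is so for all $P$ remains open here.
By Lemma~\ref{lem:chain}, it would follow from a bound $c_P^N$ in Theorem~\ref{thm:chains}, which would be the exact analogue of the Stanley--Wilf conjecture for chains.
We do not know whether such a bound holds.

The constants $101$ and $102$ were chosen for convenience.
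The factor $\log\log N$ seems harder to improve: it is, up to a constant, the number of ratios $\rho_a=2^{2^a}$ below $N$.

\end{document}
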